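\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Linear isometries of $A^p$ spaces via graphs]
{Linear isometries of $A^p$ spaces of bounded domains: a short proof via graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Ning, Wang and Zhou proved that, when $p>0$ is not an even integer, every linear
isometry between the $A^p$ spaces of two bounded domains comes from a biholomorphic map,
provided that the domains are $A^p$-complete and not of boundary blow down type.
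We give a short self-contained proof, which includes the equimeasurability theorem on
which the result rests. A separate argument for one lemma extends the theorem to all
$p\neq 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Stein manifold can be recovered from its algebra of holomorphic functions.
This note concerns a counterpart of that fact for bounded domains, in which the product
of functions is forgotten and an $L^p$ norm is kept instead.

Let $D\subset\C^n$ be a domain, let $dV$ be Lebesgue measure, and let $p>0$. Put
$$A^p(D)=\Big\{\phi\in\mathcal O(D):\ \|\phi\|_p^p:=\int_D|\phi|^p\,dV<\infty\Big\}.$$
A \emph{linear isometry} between two such spaces is a complex linear bijection that
preserves $\|\cdot\|_p$. We write $J_F$ for the holomorphic Jacobian determinant of a
map $F$. A \emph{single-valued branch} of $J_F^{2/p}$ is a holomorphic function that is
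locally of the form $e^{2L/p}$, with $L$ a holomorphic logarithm of $J_F$.

Isometries of spaces of integrable quadratic differentials, which correspond to $n=p=1$,
were studied by Lakic \cite{Lak97} and Markovic \cite{Mar03}. Building on Markovic's
method, Deng, Wang, Zhang and Zhou \cite{DWZZ20} showed that, for $p$ not an even
integer, bounded hyperconvex domains with exhaustive $p$-Bergman kernels are determined
by their $A^p$ spaces. Deng, Ning, Wang and Zhou \cite{DNWZ24} weakened both hypotheses
by means of the following two notions.

\begin{defn}\label{def:complete}
A bounded domain $D\subset\C^n$ is \emph{$A^p$-complete} if $D$ itself is the only domain
$\tilde D\supset D$ for which restriction $A^p(\tilde D)\to A^p(D)$ is a linear isometry.
\end{defn}

\begin{defn}\label{def:bbdt}
A domain $D\subset\C^n$ is of \emph{boundary blow down type} (BBDT) if one can find a
complex manifold $M$, a nonempty hypersurface $A\subset M$, a holomorphic map
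$\sigma:M\to\C^n$ and a meromorphic function $u$ on $M$ with these properties:
\begin{itemize}
\item[(i)] $\sigma$ maps $M\setminus A$ biholomorphically onto $D$, and
$\sigma(A)\subset\partial D$;
\item[(ii)] $u$ is holomorphic on $M\setminus A$, and $u^{-1}(\infty)=A$.
\end{itemize}
\end{defn}

Our purpose is to give a simpler proof of their main result.

\begin{thm}[\cite{DNWZ24}]\label{thm:main}
Suppose that $p>0$ is not an even integer. Let $D_1\subset\C^n$ and $D_2\subset\C^m$ be
$A^p$-complete bounded domains, neither of them of BBDT, and let
$T:A^p(D_1)\to A^p(D_2)$ be a linear isometry. Then $m=n$, and there is exactly one
biholomorphic map $F:D_1\to D_2$ such that
\begin{equation}\label{eq:main}
T\phi(F(z))\,J_F(z)^{2/p}=\lambda\,\phi(z),\qquad \phi\in A^p(D_1),\ z\in D_1,
\end{equation}
for some single-valued branch of $J_F^{2/p}$ on $D_1$ and some constant $\lambda$ with
$|\lambda|=1$.
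\end{thm}

In \cite{DWZZ20,DNWZ24} the map $F$ is defined by matching hyperplanes of $A^p(D_1)$ with
hyperplanes of $A^p(D_2)$. It is studied through a countable dense family of functions,
the resulting maps into $\C^\infty$, and limits of their truncations. Four lemmas of
\cite{DWZZ20} then show that $F$ is defined almost everywhere, that $m=n$, that the set
where $F$ is defined is open, and that $J_F$ has the right modulus.

The first simplification is to replace this construction by one observation. Define $F$ by
the formula $F_j=T^{-1}w_j/T^{-1}1$, and apply the equimeasurability theorem of Plotkin
and Rudin to the coordinates $w_1,\dots,w_m$ together with \emph{one} further function
$T\phi$. This identifies two measures on $\C^{m+1}$. One of them is carried by the graph
of $T\phi$, hence so is the other, and this says precisely that
$\phi=T^{-1}1\cdot(T\phi\circ F)$. The inverse of $F$ is then found by substituting
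$\phi=1,z_1,\dots,z_n$.

The second simplification concerns the manifold $M$ of Definition \ref{def:bbdt}. We take
for it the union of the graphs of $F$ and of its inverse inside $\C^{2n}$, so no quotient
space has to be formed and shown to be Hausdorff.

Several ingredients are not new. The formula for $F$ occurs in \cite{DWZZ20,DNWZ24} as a
representation of the map defined there. The continuation argument of
\S\ref{sec:complete}, the idea of joining $D_1$ and $D_2$ into one manifold, and the choice
of the branch are from \cite{DNWZ24}. Isometries of Bergman spaces were considered much
earlier by Plotkin \cite{Plo72} and Kolaski \cite{Kol81}, and reading off a point map from
the images of $1$ and the coordinates is a classical device. We have not been able to
consult these two papers, and we claim no priority for the statement of Lemma
\ref{lem:key}. Its closest analogue known to us is due to Koldobsky
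\cite[Theorem 3]{Kol93}. It concerns solutions of second order differential equations,
and it is derived from the Plotkin--Hardin extension theorem and Lamperti's theorem,
neither of which is needed here.

The proof of Theorem \ref{thm:main} occupies \S\S\ref{sec:measure}--\ref{sec:bbdt}. It
uses only textbook facts; in particular, the equimeasurability theorem is proved rather
than quoted. In the last section, on which the proof does not depend, we add the following.

\begin{thm}\label{thm:even}
Theorem \ref{thm:main} also holds for $p=4,6,8,\dots$.
\end{thm}

The value $p=2$ must be excluded, since the $A^2$ spaces of bounded domains are all
separable Hilbert spaces of infinite dimension.

\section{A uniqueness lemma for measures}\label{sec:measure}

The following is the equimeasurability theorem of Plotkin \cite{Plo74} and Rudin
\cite{Rud76}. The approach through the Fourier transform of $|x|^p$ is also known; see
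\cite{KK01}.

\begin{lem}\label{lem:measure}
Suppose that $p>0$ is not an even integer. Let $\mu,\nu$ be finite positive Borel measures
on $\C^N$ such that
$$\int|\ell|^p\,d\mu=\int|\ell|^p\,d\nu<\infty$$
for every complex affine function $\ell:\C^N\to\C$. Then $\mu=\nu$.
\end{lem}

\begin{proof}
First let $N=1$, and regard $k(x)=|x|^p$ as a tempered distribution on $\C=\R^2$. Its
Fourier transform $\hat k$ is rotation invariant and homogeneous of degree $-p-2$, so
$\hat k=c|\xi|^{-p-2}$ on $\R^2\setminus\{0\}$ for some constant $c$. If $c$ were $0$,
then $\hat k$ would be supported at the origin and $|x|^p$ would be a polynomial. As $p$
is not an even integer, $c\neq0$.

Given $\eta\in C_c^\infty(\R^2\setminus\{0\})$, let $\chi$ be the Schwartz function with
$\hat\chi=c^{-1}|\xi|^{p+2}\eta$. Then $\hat k\hat\chi=\eta$, so $k*\chi$ is the inverse
Fourier transform $\check\eta$. Since $|x-a|^p\le(1+|x|)^p(1+|a|)^p$, Fubini's theorem
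applies and gives
$$\int\check\eta\,d(\mu-\nu)=\int\chi(a)\Big(\int|x-a|^p\,d(\mu-\nu)(x)\Big)dV(a)=0.$$
Hence the Fourier transform of $\mu-\nu$ vanishes off the origin. Being continuous, it
vanishes everywhere, and $\mu=\nu$.

For general $N$, the case $N=1$ shows that $\mu$ and $\nu$ have the same image under each
complex linear form $\ell$. Thus
$\int e^{i\operatorname{Re}\ell}\,d\mu=\int e^{i\operatorname{Re}\ell}\,d\nu$. Every real
linear form on $\C^N$ is some $\operatorname{Re}\ell$, so $\mu$ and $\nu$ have the same
Fourier transform.
\end{proof}

\section{The holomorphic maps defined by a linear isometry}\label{sec:map}

Throughout \S\S\ref{sec:map}--\ref{sec:bbdt}, $p>0$ is not an even integer,
$D_1\subset\C^n$ and $D_2\subset\C^m$ are bounded domains with coordinates $z$ and $w$,
and $T:A^p(D_1)\to A^p(D_2)$ is a linear isometry. Put
$$g=T^{-1}1,\qquad h=T1,\qquad A_1=g^{-1}(0)\subset D_1,\qquad A_2=h^{-1}(0)\subset D_2.$$
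Neither $g$ nor $h$ is identically zero, so $A_1$ and $A_2$ have measure zero. Define
holomorphic maps
$$F=\frac{(T^{-1}w_1,\dots,T^{-1}w_m)}{g}\ \text{ on } D_1\setminus A_1,\qquad
G=\frac{(Tz_1,\dots,Tz_n)}{h}\ \text{ on } D_2\setminus A_2,$$
and open sets
$$D_1'=F^{-1}(D_2)\subset D_1\setminus A_1,\qquad D_2'=G^{-1}(D_1)\subset D_2\setminus A_2.$$
Replacing $T$ by $T^{-1}$ exchanges $(D_1,g,A_1,F,D_1')$ with $(D_2,h,A_2,G,D_2')$. So each
statement below has a symmetric counterpart, which needs no separate proof.

\begin{lem}\label{lem:key}
For every Borel set $E\subset\C^m$,
\begin{equation}\label{eq:volume}
\int_{F^{-1}(E)}|g|^p\,dV=V(E\cap D_2),
\end{equation}
and for every $\phi\in A^p(D_1)$,
\begin{equation}\label{eq:composition}
\phi=g\cdot(T\phi\circ F)\quad\text{on } D_1'.
\end{equation}
\end{lem}

\begin{proof}
Fix $\phi$, and consider two finite measures on $\C^{m+1}$:
\begin{align*}
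\mu&=\text{the image of $|g|^p\,dV$ under }
D_1\setminus A_1\ni z\mapsto\big(F(z),\phi(z)/g(z)\big),\\
\nu&=\text{the image of $dV$ under } D_2\ni w\mapsto\big(w,T\phi(w)\big).
\end{align*}
If $\ell$ is a complex affine function on $\C^{m+1}$, then by linearity $T^{-1}$ sends
$\ell(w,T\phi)\in A^p(D_2)$ to the function equal to $g\cdot\ell(F,\phi/g)$ off $A_1$.
These two functions have the same norm, which means that
$\int|\ell|^p\,d\mu=\int|\ell|^p\,d\nu<\infty$. By Lemma \ref{lem:measure}, $\mu=\nu$.

Evaluating both measures on $E\times\C$ gives \eqref{eq:volume}. Evaluating them on
$$\{(w,t)\in D_2\times\C:\ t\neq T\phi(w)\}$$
shows that $|g|^p$ has integral zero over
$\{z\in D_1':\phi(z)/g(z)\neq T\phi(F(z))\}$. This set is open and $|g|>0$ on it, so it is
empty. This is \eqref{eq:composition}.
\end{proof}

\begin{prop}\label{prop:map}
The following statements hold.
\begin{itemize}
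\item[(1)] $D_1\setminus D_1'$ has measure zero; in particular, $D_1'$ is dense in $D_1$.
\item[(2)] $g\cdot(h\circ F)=1$ on $D_1'$, and $F:D_1'\to D_2'$ is biholomorphic with
inverse $G$. In particular, $m=n$.
\item[(3)] $|J_F|^2=|g|^p$ on $D_1\setminus A_1$.
\item[(4)] $F$ extends holomorphically to $D_1$, and the extension maps $A_1$ into
$\partial D_2$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Take $E=\C^m\setminus D_2$ in \eqref{eq:volume}.

(2) Taking $\phi=1$ and $\phi=z_j$ in \eqref{eq:composition} gives
$$1=g\cdot(h\circ F),\qquad z_j=g\cdot(Tz_j\circ F)\qquad\text{on } D_1'.$$
By the first identity, $F(D_1')$ avoids $A_2$. Dividing the second by the first, we get
$G(F(z))=z$ on $D_1'$, and therefore $F(D_1')\subset D_2'$. By symmetry,
$G(D_2')\subset D_1'$ and $F(G(w))=w$ on $D_2'$.

(3) For an open set $U\subset D_1'$ we have $F^{-1}(F(U))=U$ by (2). Hence
\eqref{eq:volume} and a change of variables give
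$$\int_U|g|^p\,dV=V(F(U))=\int_U|J_F|^2\,dV.$$
The integrands are continuous, so they agree on $D_1'$, and by density on
$D_1\setminus A_1$.

(4) By density, $F(D_1\setminus A_1)\subset\overline{D_2}$. Thus $F$ is bounded, and
Riemann's extension theorem extends it holomorphically to $D_1$, still with values in
$\overline{D_2}$. If $a\in D_1$ and $F(a)\in D_2$, then letting $z\to a$ within $D_1'$ in
(2) gives $g(a)h(F(a))=1$, so $a\notin A_1$.
\end{proof}

We keep the names $F$ and $G$ for the extensions to $D_1$ and $D_2$.

\section{$A^p$-complete domains}\label{sec:complete}

\begin{prop}\label{prop:complete}
If $D_2$ is $A^p$-complete, then $D_1'=D_1\setminus A_1$.
\end{prop}

\begin{proof}
Let $a\in D_1\setminus A_1$. By Proposition \ref{prop:map}(3), $J_F(a)\neq0$, so $F$ maps
a ball $B\subset D_1\setminus A_1$ around $a$ biholomorphically onto a domain $W$. By
Proposition \ref{prop:map}(1), $W\cap D_2=F(B\cap D_1')$ is nonempty and
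$W\setminus D_2=F(B\setminus D_1')$ has measure zero. Therefore $\tilde D=D_2\cup W$ is a
domain, and restriction $A^p(\tilde D)\to A^p(D_2)$ preserves norms.

The restriction map is also onto. Indeed, by \eqref{eq:composition}, each
$T\phi\in A^p(D_2)$ agrees on $W\cap D_2$ with the function $(\phi/g)\circ(F|_B)^{-1}$,
which is holomorphic on $W$. Since $D_2$ is $A^p$-complete, $\tilde D=D_2$, and so
$F(a)\in D_2$.
\end{proof}

\section{Boundary blow down type and the proof of Theorem \ref{thm:main}}\label{sec:bbdt}

\begin{prop}\label{prop:bbdt}
If $D_1$ and $D_2$ are $A^p$-complete and $A_2\neq\emptyset$, then $D_1$ is of BBDT.
\end{prop}

\begin{proof}
Let $M=\Gamma_1\cup\Gamma_2\subset\C^n\times\C^n$, where
$$\Gamma_1=\{(z,F(z)):z\in D_1\},\qquad \Gamma_2=\{(G(w),w):w\in D_2\}.$$
By Propositions \ref{prop:complete} and \ref{prop:map}(2), the points of $\Gamma_1$ with
$z\notin A_1$ are exactly the points of $\Gamma_2$ with $w\notin A_2$. By Proposition
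\ref{prop:map}(4), the remaining points of $\Gamma_1$ have $w\in\partial D_2$, and the
remaining points of $\Gamma_2$ have $z\in\partial D_1$. Hence
$$\Gamma_1=M\cap(D_1\times\C^n),\qquad \Gamma_2=M\cap(\C^n\times D_2).$$
So both graphs are open in $M$, and $M$ is a locally closed complex submanifold of
$\C^{2n}$. It is connected because the graphs meet.

The set $A=M\setminus\Gamma_1$ is closed in $M$, and it is the zero set of $h(w)$ in
$\Gamma_2$. Thus $A$ is a nonempty hypersurface. The projection $\sigma(z,w)=z$ maps
$M\setminus A=\Gamma_1$ biholomorphically onto $D_1$, and it maps $A$ into $\partial D_1$.
Finally, $g(z)h(w)=1$ on $\Gamma_1\cap\Gamma_2$ by Proposition \ref{prop:map}(2). So
$$u=g(z)\ \text{ on }\Gamma_1,\qquad u=1/h(w)\ \text{ on }\Gamma_2$$
defines a meromorphic function on $M$, holomorphic off $A$, with $u^{-1}(\infty)=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
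By Proposition \ref{prop:bbdt} and symmetry, $A_1=A_2=\emptyset$. By Proposition
\ref{prop:complete} and symmetry, $D_1'=D_1$ and $D_2'=D_2$. Proposition \ref{prop:map}
now says that $m=n$ and that $F:D_1\to D_2$ is biholomorphic, with $|J_F|^{2/p}=|g|$.

Choose a holomorphic logarithm $L$ of $J_F$ on a ball in $D_1$. The holomorphic function
$e^{2L/p}/g$ has modulus $1$, so it is a constant $\lambda$ with $|\lambda|=1$. Since
$J_F$ has no zeros, $L$ can be continued along every path in $D_1$, and the identity
$e^{2L/p}=\lambda g$ persists. Thus $\lambda g$ is a single-valued branch of $J_F^{2/p}$
on $D_1$. Multiplying \eqref{eq:composition} by $\lambda$ gives \eqref{eq:main}.

For uniqueness, suppose that $\tilde F$ satisfies \eqref{eq:main} with some branch and some
constant. Dividing the identity for $\phi=T^{-1}w_j$ by the identity for $\phi=g$ gives
$\tilde F_j=T^{-1}w_j/g=F_j$.
\end{proof}

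\section{The case of even exponents $p>2$}\label{sec:even}

In \S\S\ref{sec:map}--\ref{sec:bbdt}, the restriction on $p$ was used only to prove Lemma
\ref{lem:key}. For $p=4,6,\dots$ we obtain that lemma by comparing moments. The first
step, that an isometry fixing $1$ is multiplicative on bounded functions, follows Forelli
\cite{For73}, Schneider \cite{Sch75} and Rudin \cite{Rud76}.

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $p=2q$ with $q\ge2$ an integer, and define $g$, $A_1$, $F$, $D_1'$ as at the start of
\S\ref{sec:map}. It suffices to prove \eqref{eq:volume} and \eqref{eq:composition}. On
$D_1\setminus A_1$ put $d\omega=|g|^p\,dV$ and $S\psi=T^{-1}\psi/g$, so that $S1=1$ and
$Sw_j=F_j$. For $\psi_1,\dots,\psi_4\in A^p(D_2)$ and $t\in\C^4$ we have
$$\int\Big|1+\sum_j t_jS\psi_j\Big|^{2q}d\omega
=\int_{D_2}\Big|1+\sum_j t_j\psi_j\Big|^{2q}dV.$$
Both sides are polynomials in $t,\bar t$, whose coefficients are finite by H\"older's
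inequality. Comparing the coefficients of $t_1t_2\bar t_3\bar t_4$ and cancelling
$q^2(q-1)^2$, we get
\begin{equation}\label{eq:moment}
\int S\psi_1\,S\psi_2\,\overline{S\psi_3\,S\psi_4}\,d\omega
=\int_{D_2}\psi_1\psi_2\overline{\psi_3\psi_4}\,dV.
\end{equation}
For holomorphic polynomials $P,Q$, expanding the square and using \eqref{eq:moment} gives
$$\int|S(PQ)\,S1-SP\,SQ|^2\,d\omega=(1-2+1)\int_{D_2}|PQ|^2\,dV=0.$$
So $S$ is multiplicative on polynomials, and $SP=P\circ F$. Now \eqref{eq:moment} yields
\begin{equation}\label{eq:moment2}
\int (P\overline Q)(F)\,S\psi_1\overline{S\psi_2}\,d\omega
=\int_{D_2}P\overline Q\,\psi_1\overline{\psi_2}\,dV.
\end{equation}
In particular $\int|F_j|^{2r}d\omega=\int_{D_2}|w_j|^{2r}dV$ for all integers $r\ge1$.
Taking $2r$-th roots and letting $r\to\infty$ shows that $F$ is bounded. By
\eqref{eq:moment2} and the Stone--Weierstrass theorem, we obtain an equality of compactly
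supported complex measures on $\C^m$:
$$F_*\big(S\psi_1\overline{S\psi_2}\,d\omega\big)=\psi_1\overline{\psi_2}\,dV|_{D_2}.$$
The case $\psi_1=\psi_2=1$ is \eqref{eq:volume}. For $\psi\in A^p(D_2)$ and a compact set
$K\subset D_2$, the cases $(\psi_1,\psi_2)=(\psi,\psi),(\psi,1),(1,1)$ give
$$\int_{F^{-1}(K)}|S\psi-\psi\circ F|^2\,d\omega=(1-2+1)\int_K|\psi|^2\,dV=0.$$
Exhausting $D_2$ by compact sets and using continuity, we find that $S\psi=\psi\circ F$ on
$D_1'$. With $\psi=T\phi$, this is \eqref{eq:composition}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DNWZ24}
F.~Deng, J.~Ning, Z.~Wang and X.~Zhou,
\emph{Linear isometric invariants of bounded domains},
Izv. Math. \textbf{88} (2024), no.~4, 626--638; arXiv:2209.03510.

\bibitem{DWZZ20}
F.~Deng, Z.~Wang, L.~Zhang and X.~Zhou,
\emph{Linear invariants of complex manifolds and their plurisubharmonic variations},
J. Funct. Anal. \textbf{279} (2020), 108514; arXiv:1901.08920.

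\bibitem{For73}
F.~Forelli,
\emph{A theorem on isometries and the application of it to the isometries of $H^p(S)$ for
$2<p<\infty$}, Canad. J. Math. \textbf{25} (1973), 284--289.

\bibitem{Kol81}
C.~J. Kolaski,
\emph{Isometries of Bergman spaces over bounded Runge domains},
Canad. J. Math. \textbf{33} (1981), 1157--1164.

\bibitem{Kol93}
A.~Koldobsky,
\emph{Isometries of $L_p$-spaces of solutions of homogeneous partial differential
equations}, arXiv:math/9312205.

\bibitem{KK01}
A.~Koldobsky and H.~K\"onig,
\emph{Aspects of the isometric theory of Banach spaces},
Handbook of the Geometry of Banach Spaces, Vol.~I, North-Holland, Amsterdam, 2001,
899--939.

\bibitem{Lak97}
N.~Lakic,
\emph{An isometry theorem for quadratic differentials on Riemann surfaces of finite genus},
Trans. Amer. Math. Soc. \textbf{349} (1997), 2951--2967.

\bibitem{Mar03}
V.~Markovic,
\emph{Biholomorphic maps between Teichm\"uller spaces},
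Duke Math. J. \textbf{120} (2003), 405--431.

\bibitem{Plo72}
A.~I. Plotkin,
\emph{Isometric operators in $L^p$-spaces of analytic and harmonic functions},
Zap. Nauchn. Sem. LOMI \textbf{30} (1972), 130--145.

\bibitem{Plo74}
A.~I. Plotkin,
\emph{Continuation of $L^p$-isometries},
J. Soviet Math. \textbf{2} (1974), 143--165.

\bibitem{Rud76}
W.~Rudin,
\emph{$L^p$-isometries and equimeasurability},
Indiana Univ. Math. J. \textbf{25} (1976), 215--228.

\bibitem{Sch75}
R.~B. Schneider,
\emph{Unit preserving isometries are homomorphisms in certain $L^p$},
Canad. J. Math. \textbf{27} (1975), 133--137.

\end{thebibliography}

\end{document}
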